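\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\MCE}{\operatorname{MCE}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Iso}{\operatorname{Iso}}

\begin{document}
\title{Simplicity and $\Zz$-Stability of Twisted $C^*$-Algebras\\
of Finitely Aligned Higher-Rank Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition, in terms of finite paths and values of the
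cocycle, for the twisted Cuntz-Krieger algebra of a finitely aligned higher-rank graph to
be simple. We then prove that every simple algebra in this class is elementary or
$\Zz$-stable. It therefore has nuclear dimension at most one, and is either stably finite
or purely infinite. We assume neither aperiodicity nor row-finiteness, and the cocycle is
arbitrary. The $\Zz$-stability theorem holds for all twists over ample groupoids that
carry a $\ZZ^k$-valued cocycle with AF kernel, whether or not they are essentially free.
\end{abstract}

\noindent Mathematics Subject Classification: 46L05, 46L35

\noindent Keywords and Phrases: higher-rank graph; twisted groupoid $C^*$-algebra;
Jiang-Su algebra

\section{Introduction}

The $C^*$-algebras of higher-rank graphs were defined by Kumjian and Pask \cite{KP}, and
twisted by $2$-cocycles by Kumjian, Pask and Sims \cite{KPS15}. Sims, Whitehead and
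Whittaker \cite{SWW} developed the twisted theory for finitely aligned $k$-graphs. They
showed that $C^*(\Lambda,c)$ is always nuclear and satisfies the UCT, that it is simple if
$\Lambda$ is cofinal and aperiodic, and that cofinality is necessary. For periodic graphs
they obtained a sufficient condition \cite[Theorem~7.1]{SWW}: the algebra is simple if
$\Lambda$ is cofinal and row-finite with no sources, and the twist is pulled back from a
cocycle on $\ZZ^k$ that is nondegenerate on the periodicity group.

For row-finite graphs with no sources, Kumjian, Pask and Sims \cite{KPS16} later showed
that simplicity is equivalent to minimality of an action of the path groupoid on the
product of the path space with a compact abelian group. Armstrong, Brownlowe and Sims
\cite{ABS} extended this to Deaconu-Renault groupoids of everywhere-defined local
homeomorphisms. General descriptions of primitive spectra of groupoid $C^*$-algebras are
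due to Christensen and Neshveyev \cite{CN}. Our first result, Theorem~\ref{thm:simple},
decides simplicity for every finitely aligned $k$-graph and every cocycle by a condition on
finite paths. To each pair of paths $\mu\ne\nu$ that witnesses periodicity we attach an
explicit set $H_c(\mu,\nu)\subseteq\TT$ of products of values of $c$. Then
$C^*(\Lambda,c)$ is simple if and only if $\Lambda$ is cofinal and each of these sets is
dense.

Our main result, Theorem~\ref{thm:main}, identifies the simple algebras that arise:
\emph{whenever $C^*(\Lambda,c)$ is simple, it is elementary or it absorbs the Jiang-Su
algebra $\Zz$.} So simplicity is the only hypothesis to check before applying the
classification theorem for nuclear $C^*$-algebras.

Parts of this were known. The question whether a simple $k$-graph algebra must be stably
finite or purely infinite is studied in \cite{CaHS,PSS}; in \cite{PSS} it is answered when
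$C^*(\Lambda)$ is simple and unital, or is simple with almost unperforated type semigroup.
Recent preprints of Liu, Ma and Wu \cite{LMW} and of Elek and Tim\'ar \cite{ET}, following
work of Glasner and Liu \cite{GL}, establish comparison for minimal amenable ample
groupoids. The dichotomy for aperiodic graphs follows from this, and we do not claim it as
new. For nuclear dimension, see \cite{Pask} for purely infinite $k$-graph algebras and
\cite{EFS} for $k=1$.

What remains is chiefly the stably finite case, and there the difficulty is isotropy. The
established routes to $\Zz$-stability use almost finiteness or a variant of it
\cite{Matui,Kerr,MW}, and need the isotropy to be trivial almost everywhere; see
\cite{GGGKN} for a discussion of this restriction. It fails for all periodic $k$-graphs
with invariant measures, and also for some aperiodic ones (Remark~\ref{rmk:example}).
Results on equivariant $\Zz$-stability such as \cite{Gardella} concern simple coefficient
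algebras, whereas the AF core of $C^*(\Lambda,c)$ need not be simple. We instead construct
almost central matrix units for one invariant measure at a time, and then glue the
constructions along almost invariant clopen sets. The gluing is modelled on the
complemented partitions of unity of \cite{CETWW}. The main new step is to find the
required sets without any freeness assumption.

Section~\ref{sec:background} realises $C^*(\Lambda,c)$ as a twisted groupoid algebra.
Section~\ref{sec:simplicity} contains the simplicity criterion. In
Section~\ref{sec:comparison} we give a short proof of the case of comparison that we need,
so that nothing here depends on the preprints above. Section~\ref{sec:invariant} produces
the almost invariant sets, and Section~\ref{sec:Z} proves $\Zz$-stability. We do not
address the nuclear dimension of nonsimple $k$-graph algebras.

\section{Background}\label{sec:background}

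We use the notation of \cite{SWW} for $k$-graphs. Throughout, $\Lambda$ is a finitely
aligned $k$-graph and $c$ is a normalised $\TT$-valued $2$-cocycle on $\Lambda$. The
generators of $C^*(\Lambda,c)$ are written $s_\lambda$, so that
$s_\mu s_\nu=c(\mu,\nu)s_{\mu\nu}$. By the gauge-invariant uniqueness theorem
\cite[Theorem~3.16]{SWW}, a homomorphism defined on $C^*(\Lambda,c)$ is injective if it is
nonzero on each vertex projection and intertwines the gauge action with an action of
$\TT^k$.

All groupoids $G$ are second countable, locally compact, Hausdorff and ample. We write $X$
for the unit space, $G^x_x$ for the isotropy group at $x$, $\Iso(G)$ for the union of these
groups, and $G|_Y$ for the restriction to $Y\subseteq X$. For $C\subseteq G$ and
$S\subseteq X$, put $C\cdot S=\{r(g):g\in C,\ s(g)\in S\}$. A measure $m$ on $X$ is
\emph{invariant} if $m(r(B))=m(s(B))$ for all compact open bisections $B$. When $X$ is
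compact, $M(G)$ denotes the weak$^*$-compact set of invariant probability measures.

\begin{dfn}
A groupoid $G$ with a continuous cocycle $d:G\to\ZZ^k$ is \emph{admissible} if
$R:=d^{-1}(0)$ is principal and every compact subset of $R$ lies in a compact open
subgroupoid of $R$. We call $d(g)$ the \emph{degree} of $g$.
\end{dfn}

In an admissible groupoid, an arrow is determined by its range, source and degree. In
particular each $G^x_x$ embeds in $\ZZ^k$. Admissibility passes to restrictions to compact
open subsets of $X$. Since $R$ is amenable, so is $G$ \cite[Proposition~9.3]{Spielberg}.

Let $\Sigma$ be a twist over $G$. We regard it as the set of unit vectors in the associated
line bundle, and put $A=C^*_r(G;\Sigma)$. This algebra is nuclear when $G$ is amenable
\cite{Takeishi}, and restriction of sections gives a faithful expectation
$\Phi:A\to C_0(X)$. A \emph{monomial} is a continuous section of $\Sigma$ over a compact
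open bisection, extended by zero. Every compact open bisection supports a monomial, and the
monomials span a dense subspace of $A$. For a monomial $v$ and $x\in X$, we write
$v_x\in\Sigma$ for the value of $v$ at the arrow of its support with source $x$, and
$v\cdot x$ for the range of that arrow. If there is no such arrow then $v_x:=0$. The source
of $v$ is $\{x:v_x\neq0\}$.

Suppose that $p\in\ZZ^k$ and $Y\subseteq X$, and that for each $x\in Y$ we are given
$u_x\in\Sigma$ lying over an element of $G^x_x$ of degree $p$. If $\gamma\in\Sigma$ lies
over $g\in G|_Y$, then $\gamma u_{s(g)}\gamma^{-1}$ and $u_{r(g)}$ lie over the same arrow.
So there is a cocycle $\chi^u:G|_Y\to\TT$ such that
\begin{equation}\label{eq:chi}
\gamma u_{s(g)}\gamma^{-1}=\chi^u(g)u_{r(g)}.
\end{equation}
For $f:Y\to\TT$ we have
\begin{equation}\label{eq:chif}
\chi^{fu}(g)=f(s(g))\overline{f(r(g))}\chi^u(g).
\end{equation}

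We next recall the boundary-path space $\partial\Lambda$ and its groupoid from \cite{FMY}.
The sets $Z(\lambda)=\lambda\partial\Lambda$ are nonempty, compact and open, and
$Z(\mu)\cap Z(\nu)=\bigsqcup_{\lambda\in\MCE(\mu,\nu)}Z(\lambda)$. If $E\subseteq v\Lambda$
is finite and exhaustive, then $Z(v)=\bigcup_{\lambda\in E}Z(\lambda)$. The groupoid
$G_\Lambda$ has unit space $\partial\Lambda$ and is the union of the compact open
bisections
\[
Z(\mu,\nu)=\{(\mu x,d(\mu)-d(\nu),\nu x):x\in Z(s(\mu))\},\qquad s(\mu)=s(\nu).
\]
The sets $Z(\mu,\nu)\setminus\bigcup_{\tau\in F}Z(\mu\tau,\nu\tau)$, with $F$ finite, form
a basis. If such a set is nonempty then $F$ is not exhaustive, and so the set contains some
$Z(\mu\rho,\nu\rho)$. Thus \emph{every nonempty open set contains a cylinder set}. By
\cite[Theorem~5.1]{LS}, $\Lambda$ is cofinal if and only if for every vertex $v$ and every
$x\in\partial\Lambda$ there is $n$ with $v\Lambda x(n)\ne\emptyset$. This is the same as
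minimality of $G_\Lambda$.

The following is the finitely aligned analogue of the groupoid model of \cite{KPS15}.

\begin{prop}\label{prp:model}
The groupoid $G_\Lambda$ is admissible for $d(x,p,y)=p$. There are a twist $\Sigma_c$ over
$G_\Lambda$ and an isomorphism $C^*(\Lambda,c)\cong C^*_r(G_\Lambda;\Sigma_c)$ that carries
each $s_\lambda$ to a monomial with support $Z(\lambda,s(\lambda))$.
\end{prop}
\begin{proof}
The kernel of $d$ is clearly principal. By \cite[Lemma~3.2]{RSY}, each finite set of paths
lies in a finite set $F$ such that the union of the $Z(\mu,\nu)$ with $\mu,\nu\in F$,
$s(\mu)=s(\nu)$ and $d(\mu)=d(\nu)$ is closed under multiplication. So $G_\Lambda$ is
admissible.

Let $\Sigma_c$ consist of symbols $[z,\mu,\nu,x]$, where $z\in\TT$ and
$s(\mu)=s(\nu)=r(x)$, subject to
\[
[z,\mu,\nu,\tau x]=[z\,c(\mu,\tau)\overline{c(\nu,\tau)},\mu\tau,\nu\tau,x].
\]
By the cocycle identity, refining by $\tau$ and then by $\rho$ is the same as refining by
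$\tau\rho$. Any two presentations of an arrow of $G_\Lambda$ have a common refinement. So
each fibre of $\Sigma_c$ is a circle, and the charts $(z,x)\mapsto[z,\mu,\nu,x]$ have
locally constant transition functions. The rule
$[z,\mu,\nu,x][z',\nu,\eta,x]=[zz',\mu,\eta,x]$ is compatible with refinement and makes
$\Sigma_c$ a twist.

Let $t_\lambda$ be the monomial $x\mapsto[1,\lambda,s(\lambda),x]$. Then
$t_\mu t_\nu=c(\mu,\nu)t_{\mu\nu}$, $t_\lambda^*t_\lambda=1_{Z(s(\lambda))}$ and
$t_\lambda t^*_\lambda=1_{Z(\lambda)}$. So $t$ is a Cuntz-Krieger $(\Lambda,c)$-family. The
induced homomorphism is surjective by the description of the basis. It intertwines the
gauge action with the action dual to $d$, so it is injective.
\end{proof}

\section{Simplicity}\label{sec:simplicity}

Write $\mu\sim\nu$ if $s(\mu)=s(\nu)$ and $\MCE(\mu\tau,\nu\tau)\neq\emptyset$ for all
$\tau\in s(\mu)\Lambda$. So $\Lambda$ is aperiodic exactly when $\sim$ is equality. Put
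$\Per(\Lambda)=\{d(\mu)-d(\nu):\mu\sim\nu\}$. Fix $\mu\sim\nu$. For paths
$\alpha,\tau,\tau'$ with $\mu\alpha\tau=\nu\alpha\tau'$, let
\[
\kappa(\alpha;\tau,\tau')=c(\mu,\alpha)\,c(\mu\alpha,\tau)\,
\overline{c(\nu,\alpha)\,c(\nu\alpha,\tau')},
\]
and define
\[
H_c(\mu,\nu)=\big\{\kappa(\alpha;\tau,\tau')\overline{\kappa(\beta;\tau,\tau')}:
\mu\alpha\tau=\nu\alpha\tau'\text{ and }\mu\beta\tau=\nu\beta\tau'\big\}.
\]

\begin{thm}\label{thm:simple}
Let $\Lambda$ be a finitely aligned $k$-graph and let $c$ be a $\TT$-valued $2$-cocycle on
$\Lambda$. The following are equivalent.
\begin{enumerate}
\item[(1)] $C^*(\Lambda,c)$ is simple.
\item[(2)] $\Lambda$ is cofinal, and $H_c(\mu,\nu)$ is dense in $\TT$ whenever $\mu\sim\nu$
and $\mu\ne\nu$.
\item[(3)] $\Lambda$ is cofinal, and $H_c(\mu,\nu)$ contains a number with negative real
part whenever $\mu\sim\nu$ and $\mu\ne\nu$.
\end{enumerate}
\end{thm}

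We first work with groupoids. The next lemma is essentially \cite[Proposition~2.1]{KPS16}.

\begin{lem}\label{lem:per}
Let $G$ be minimal and admissible, and let $P$ be the set of degrees of elements of the
interior of $\Iso(G)$. Then $P$ is a group, and for $p\in P$ the set
$I_p=\Iso(G)\cap d^{-1}(p)$ is a clopen bisection with source $X$. The points $x$ with
$d(G^x_x)=P$ are dense in $X$.
\end{lem}
\begin{proof}
The interior $I$ of $\Iso(G)$ is a subgroupoid that is invariant under conjugation. So
$s(I\cap d^{-1}(p))$ is open and invariant, and equals $X$ when $p\in P$. Since $d$ is
injective on isotropy groups, the first two assertions follow. If $p\notin P$ and
$B\subseteq d^{-1}(p)$ is a compact open bisection, then $s(B\cap\Iso(G))$ is closed and
nowhere dense. Now apply Baire's theorem.
\end{proof}

Choose a basis $p_1,\dots,p_l$ of $P$ and continuous sections $u_{p_i}$ of $\Sigma$ over
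the $I_{p_i}$. These are unitary multipliers of $A$ that commute with $C_0(X)$. For
$p=\sum n_ip_i$, put $u_p=u_{p_1}^{n_1}\cdots u_{p_l}^{n_l}$ and
$\chi_g(p)=\chi^{u_p}(g)$. Conjugation is multiplicative, so $g\mapsto\chi_g$ is a
continuous cocycle $G\to\widehat P$.

This cocycle, and the equivalence of (a) and (c) below, are versions of those in
\cite{KPS16,ABS}. The implication (b)$\Rightarrow$(c) is the classical argument for compact
group extensions (compare \cite{Furstenberg}). The final assertion is what we need in
Section~\ref{sec:Z}. We write $\precsim$ for Cuntz subequivalence.

\begin{prop}\label{prp:simple}
Let $G$ be minimal and admissible, and let $\Sigma$ be a twist over $G$. The following are
equivalent.
\begin{enumerate}
\item[(a)] $A=C^*_r(G;\Sigma)$ is simple.
\item[(b)] For no nonzero $p\in P$ is there a continuous section $u$ of $\Sigma$ over $I_p$
with $\chi^u\equiv1$.
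\item[(c)] For each $x\in X$ and each nonempty open $V\subseteq X$, the set
$\{\chi_g:s(g)=x,\ r(g)\in V\}$ is dense in $\widehat P$.
\end{enumerate}
If these hold and $X$ has no isolated points, then for each nonzero $a\in A_+$ there is a
nonempty compact open $W\subseteq X$ with $1_W\precsim a$.
\end{prop}
\begin{proof}
(a)$\Rightarrow$(b). Such a section would be a nonscalar central multiplier of $A$.

(b)$\Rightarrow$(c). Let $G$ act on $X\times\widehat P$ by
$g(s(g),\xi)=(r(g),\chi_g\xi)$. Since $\widehat P$ is compact and $G$ is minimal, every
nonempty closed invariant set projects onto $X$. So it meets a fixed compact fibre, and
Zorn's lemma gives a minimal such set $N$. Each translate $N\xi$ is also minimal, and so is
equal to or disjoint from $N$. Hence each fibre $N_x$ is a coset of the closed group
$L=\{\xi:N\xi=N\}$.

Suppose that $L\ne\widehat P$, and choose a nonzero $p\in L^\perp$. Put $f(x)=\xi(p)$ for
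$\xi\in N_x$. Then $f:X\to\TT$ has closed graph, so it is continuous, and
$f(r(g))=\chi_g(p)f(s(g))$. By \eqref{eq:chif}, $fu_p$ contradicts (b). Thus
$N=X\times\widehat P$, and every orbit is dense.

(c)$\Rightarrow$(a). Let $a\in A_+$ be nonzero. By Lemma~\ref{lem:per} we may assume, after
scaling, that $\Phi(a)(x)=1$ at a point $x$ with $d(G^x_x)=P$. Choose a compactly supported
continuous section $b$ with $\|a-b\|<1/8$. For every sufficiently small compact open
neighbourhood $V$ of $x$, the section $1_Vb1_V$ is supported in $\bigcup_{p\in F}I_p$ for a
fixed finite set $F\subseteq P$ containing $0$. By continuity of $b$, we can choose $V$ and
scalars $\beta_p$ such that
\[
a':=1_V\sum_{p\in F}\beta_pu_p\quad\text{satisfies}\quad
\|1_Va1_V-a'\|<1/4,\quad\text{and}\quad|\beta_0-1|<1/8.
\]
Choose a finite subgroup $\Xi\subseteq\widehat P$ with $\sum_{\xi\in\Xi}\xi(p)=0$ for all
$p\in F\setminus\{0\}$. By (c) there are arrows $g_\xi$ from $x$ into $V$ with
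$\chi_{g_\xi}$ as close to $\xi$ as we wish. Take monomials $t_\xi$ whose supports contain
the $g_\xi$, with a small common source $W$ and with ranges in $V$. By \eqref{eq:chi},
$t_\xi^*u_pt_\xi$ is close to $\overline{\xi(p)}u_p1_W$ for $p\in F$. So we can arrange that
\[
\Big\||\Xi|^{-1}\sum_\xi t_\xi^*a't_\xi-1_W\Big\|<1/4.
\]
The same average of $a$ is then within $1/2$ of $1_W$, so $1_W$ lies in the ideal generated
by $a$. By minimality this ideal contains $C_0(X)$, and so equals $A$.

If $X$ has no isolated points, then (c) lets us take the $r(g_\xi)$ in disjoint open
subsets of $V$. So we may assume that the $t_\xi$ have disjoint ranges. Then
$t=|\Xi|^{-1/2}\sum_\xi t_\xi$ satisfies $t^*t=1_W$. As $a'$ commutes with $C_0(X)$, we have
$t^*a't=|\Xi|^{-1}\sum_\xi t_\xi^*a't_\xi$. Hence $\|t^*at-1_W\|<1/2$, and $1_W\precsim a$.
\end{proof}

\begin{lem}\label{lem:H}
Let $s(\mu)=s(\nu)=w$. Then $\mu\sim\nu$ if and only if $\mu x=\nu x$ for all $x\in Z(w)$.
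In that case $u=s_\nu^*s_\mu$ is a monomial with support
$\{(x,d(\mu)-d(\nu),x):x\in Z(w)\}$, and $H_c(\mu,\nu)$ is the range of $\chi^u$.
\end{lem}
\begin{proof}
If $\mu x=\nu x$ for all $x$, then $Z(\mu\tau)=Z(\nu\tau)\neq\emptyset$ for all $\tau$, so
$\mu\sim\nu$. If $\mu x\ne\nu x$, then $x$ has a neighbourhood $O$ with
$\mu O\cap\nu O=\emptyset$. This $O$ contains some $Z(\tau)$, and then
$\MCE(\mu\tau,\nu\tau)=\emptyset$.

Let $\mu\sim\nu$ and $p=d(\mu)-d(\nu)$. The claim about the support is clear. If
$\mu\alpha\tau=\nu\alpha\tau'$, then
$s_\mu s_\alpha s_\tau=\kappa(\alpha;\tau,\tau')s_\nu s_\alpha s_{\tau'}$, and hence
\[
s_\alpha^*us_\alpha s_\tau=\kappa(\alpha;\tau,\tau')s_{\tau'}.
\]
Suppose that also $\mu\beta\tau=\nu\beta\tau'$, and take $y\in Z(\tau)$. Comparing the
displayed identities for $\alpha$ and for $\beta$ gives
\[
\chi^u(\beta y,d(\beta)-d(\alpha),\alpha y)
=\kappa(\alpha;\tau,\tau')\overline{\kappa(\beta;\tau,\tau')}.
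\]
So $H_c(\mu,\nu)$ lies in the range of $\chi^u$. Conversely, any arrow of
$G_\Lambda|_{Z(w)}$ has the form $(\beta y,d(\beta)-d(\alpha),\alpha y)$. Conjugating
$(\alpha y,p,\alpha y)$ shows that $(y,p,y)\in G_\Lambda$, so $y=\tau z=\tau'z$ with
$d(\tau')-d(\tau)=p$. Then $\mu\alpha\tau$ and $\nu\alpha\tau'$ are initial segments of
$\mu\alpha y=\nu\alpha y$ of equal degree, so they coincide. The same holds for $\beta$.
\end{proof}

Since open sets contain cylinder sets, it follows that $P=\Per(\Lambda)$ when $\Lambda$ is
cofinal.

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
(1)$\Rightarrow$(2). The regular representation at a point whose orbit is not dense is
nonzero and not faithful. So $G_\Lambda$ is minimal and $\Lambda$ is cofinal. Let
$\mu\sim\nu$ be distinct. Then $p=d(\mu)-d(\nu)$ is a nonzero element of $P$, and
$u=s_\nu^*s_\mu$ equals $fu_p$ for some continuous $f:Z(s(\mu))\to\TT$. Fix
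$x\in Z(s(\mu))$. If $g$ is an arrow from $x$ into a small neighbourhood of $x$, then
$\chi^u(g)$ is close to $\chi_g(p)$ by \eqref{eq:chif}. These values are dense in $\TT$ by
Proposition~\ref{prp:simple}(c). Now apply Lemma~\ref{lem:H}.

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). Suppose that $\Lambda$ is cofinal and $C^*(\Lambda,c)$ is not simple.
Proposition~\ref{prp:simple} gives $p\ne0$ and a section $u'$ over $I_p$ that is a central
multiplier. Choose $\mu\sim\nu$ with $d(\mu)-d(\nu)=p$, and write $s_\nu^*s_\mu=fu'$ with
$f$ continuous on $Z(s(\mu))$. Choose $\rho\in s(\mu)\Lambda$ such that $f(Z(\rho))$ has
diameter less than $1$. We have $\mu\rho\sim\nu\rho$, and $s_{\nu\rho}^*s_{\mu\rho}$ is a
scalar multiple of $(s_\rho^*fs_\rho)u'$. By \eqref{eq:chif} and Lemma~\ref{lem:H}, each
element of $H_c(\mu\rho,\nu\rho)$ has the form $f(x)\overline{f(y)}$ with $x,y\in Z(\rho)$.
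So it has positive real part, and (3) fails.
\end{proof}

For $c\in Z^2(\ZZ^k,\TT)$, let $cc^*$ be the bicharacter
$(p,q)\mapsto c(p,q)\overline{c(q,p)}$.

\begin{cor}\label{cor:degree}
Let $\Lambda$ be a finitely aligned $k$-graph and let $c\in Z^2(\ZZ^k,\TT)$. Then
$C^*(\Lambda,c\circ d)$ is simple if and only if $\Lambda$ is cofinal and
\[
H(v,p):=\{cc^*(p,d(\alpha)-d(\beta)):\alpha,\beta\in v\Lambda,\ s(\alpha)=s(\beta)\}
\]
is dense in $\TT$ for every vertex $v$ and every nonzero $p\in\Per(\Lambda)$. For cofinal
$\Lambda$, this holds in particular if $cc^*$ is nondegenerate on $\Per(\Lambda)$.
\end{cor}
\begin{proof}
Changing the cocycle by a coboundary multiplies $\kappa(\alpha;\tau,\tau')$ by a factor
independent of $\alpha$. So we may assume that $c$ is a bicharacter. If $\mu\sim\nu$ and
$p=d(\mu)-d(\nu)$, then $\kappa(\alpha;\tau,\tau')$ is $cc^*(p,d(\alpha))$ times a factor
independent of $\alpha$. Hence $H_{c\circ d}(\mu,\nu)=H(s(\mu),p)\subseteq H(r(\mu),p)$.

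Let $\Lambda$ be cofinal. For each vertex $v$ and each $q\in\Per(\Lambda)$, the part of
$I_q$ over $Z(v)$ contains a cylinder set. So there are $\mu\sim\nu$ in $v\Lambda$ with
$d(\mu)-d(\nu)=q$. The first assertion now follows from Theorem~\ref{thm:simple}. We also
see that $H(v,p)$ contains the group $cc^*(p,\Per(\Lambda))$. Every nontrivial subgroup of
$\TT$ contains a number with negative real part, so nondegeneracy implies condition~(3).
\end{proof}

The last sentence of the corollary contains the sufficient condition of
\cite[Theorem~7.1]{SWW}.

\section{Comparison}\label{sec:comparison}

The following is a special case of the comparison theorems of \cite{LMW,ET}. Our proof
combines augmenting paths, used in a similar way in \cite{DZ}, with a counting argument in
the kernel of $d$.

\begin{prop}\label{prp:comparison}
Let $G$ be minimal and admissible, with $X$ compact and without isolated points. Let
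$E,W\subseteq X$ be clopen with $W\neq\emptyset$, and suppose that $m(E)<m(W)$ for all
$m\in M(G)$. Then some compact open bisection has source $E$ and range contained in $W$.
\end{prop}

We allow $M(G)$ to be empty. Let $C\subseteq G$ be compact and open with $s(C)\subseteq E$
and $r(C)\subseteq W$. We regard $C$ as the edge set of a bipartite graph on the formal
disjoint union of $E$ and $W$. A matching is then a bisection $B\subseteq C$. Orient the
edges in $B$ from $W$ to $E$, and the others from $E$ to $W$. An \emph{augmenting path} is
a directed path from an unmatched vertex of $E$ to an unmatched vertex of $W$. The next
lemma is a clopen form of the Hopcroft-Karp algorithm \cite{HK}; see \cite{EL} for the
Borel form.

\begin{lem}\label{lem:matching}
For each $l\in\NN$ there is a compact open bisection $B\subseteq C$ that has no augmenting
path of length at most $2l+1$.
\end{lem}
\begin{proof}
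We use induction, starting from the empty matching. Suppose that $B$ has no augmenting path
of length less than $2l+1$. Then no directed walk of length $2l+1$ between unmatched
vertices repeats a vertex. These walks form a compact space on which each vertex map is a
local homeomorphism. Cover this space by finitely many compact open sets, each consisting
of pairwise vertex-disjoint paths. Go through these sets in order, keeping the paths that
are disjoint from all those kept earlier. The result is a compact open maximal family of
disjoint augmenting paths of length $2l+1$. Reversing its edges gives a compact open
matching $B'$.

Let $h$ be the directed distance, for $B$, from the unmatched vertices of $E$. Unreversed
edges raise $h$ by at most $1$, and reversed edges lower it. So a $B'$-augmenting path of
length at most $2l+1$ uses no reversed edge, and is $B$-augmenting. By maximality it meets
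a path of the family. The common vertex is matched in $B'$ by a reversed edge, and the path
must use this edge. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:comparison}]
Orbits are infinite, so small neighbourhoods of a point have many disjoint translates and
hence uniformly small measure. By compactness of $M(G)$, there are $\theta>1$ and a
partition $W=W_1\sqcup W_2$ into nonempty clopen sets with $m(W_1)>\theta m(E)$ for all
$m\in M(G)$. For each $i$, we can cover $X$ by the sources of finitely many compact open
bisections with ranges in $W_i$. So there are a compact open $K_0\subseteq G$ and $N\ge1$
with
\begin{equation}\label{eq:N}
|S|\le N|W_i\cap K_0\cdot S|\quad\text{for all finite $S\subseteq X$ and $i=1,2$.}
\end{equation}

We claim that some compact open $C\subseteq G$ satisfies $|W_1\cap C\cdot S|\ge\theta|S|$
for all finite $S\subseteq E$. Let $K_n\supseteq K_0\cup X$ be compact open sets increasing
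to $G$, and suppose that the inequality fails for $C=K_n^{n+1}$ and $S=S_n$. Then
\eqref{eq:N} gives $|K_n^n\cdot S_n|<N\theta|S_n|$. So for some $j<n$, the set
$T_n=K_n^j\cdot S_n$ satisfies $|K_n\cdot T_n|\le(N\theta)^{1/n}|T_n|$. Also
$|T_n\cap W_1|<\theta|T_n\cap E|$. If this happened for all $n$, a limit point of the
uniform measures on the $T_n$ would be an element $m\in M(G)$ with $m(W_1)\le\theta m(E)$.
This proves the claim. We may assume that $s(C)\subseteq E$ and $r(C)\subseteq W_1$.

Take $B\subseteq C$ as in Lemma~\ref{lem:matching}, and put $E_0=E\setminus s(B)$. If
$S\subseteq E_0$ is finite and $j\le l$, then $C(B^{-1}C)^j\cdot S\subseteq r(B)$. Hence
$|(B^{-1}C)^l\cdot S|\ge\theta^l|S|$. Let $D$ be the set of arrows in $K_0(B^{-1}C)^l$ with
source in $E_0$ and range in $W_2$. The number $L=|d(D)|$ is bounded by a polynomial in
$l$. So for large $l$, \eqref{eq:N} gives
\begin{equation}\label{eq:expand}
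|D\cdot S|\ge\theta^l|S|/N\ge L^2|S|\quad\text{for all finite }S\subseteq E_0.
\end{equation}
It remains to move $E_0$ into $W_2$ by a compact open bisection.

For $p\in d(D)$, put $D_p=D\cap d^{-1}(p)$. Choose a compact open subgroupoid
$R_1\subseteq R$ with unit space $E_0$ that contains every $D_p^{-1}D_p$. Then choose a
compact open subgroupoid $R_2\subseteq R$ with unit space $W_2$ that contains every
$D_pR_1D_p^{-1}$. Order the set $d(D)$. By \eqref{eq:expand}, each $R_1$-orbit $S$ has a
first index $p(S)$ with $|D_{p(S)}\cdot S|\ge L|S|$. If $x\in S$, then $|S|$ and
$|D_p\cdot S|$ are the numbers of arrows with source $x$ in the compact open sets $R_1$ and
$D_pR_1$. So the union $E^p$ of the orbits with $p(S)=p$ is clopen.

The set $D_{p(S)}\cdot S$ lies in a single $R_2$-orbit $T(S)$. For fixed $p$, distinct
orbits $S$ have disjoint images $D_p\cdot S$. So for each $R_2$-orbit $T$,
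\begin{equation}\label{eq:load}
\sum_{T(S)=T}|S|=\sum_p\ \sum_{T(S)=T,\ p(S)=p}|S|\le L\cdot\frac{|T|}{L}=|T|.
\end{equation}
The compact open set $\bigcup_pR_2D_pR_1E^p$ joins each point of $S$ to exactly the points
of $T(S)$. Lemma~\ref{lem:matching} with $l=0$ gives a maximal matching in this set, and by
\eqref{eq:load} its source is all of $E_0$.
\end{proof}

\section{Almost invariant sets}\label{sec:invariant}

In this section $G$ is admissible and $X$ is compact. For compact open $K\subseteq G$ and
$Q\subseteq X$, put $\partial_KQ=(K\cdot Q)\setminus Q$. We show that a single almost
invariant clopen set can separate the invariant measures according to the sign of the
integral of a given function.

\begin{prop}\label{prp:selection}
Let $f:X\to[-1,1]$ be locally constant, let $K\subseteq G$ be compact and open, and let
$\eta>0$. There is a clopen set $Q\subseteq X$ such that, for all $m\in M(G)$,
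\[
m(\partial_KQ)\le\eta,\qquad\int_Qf\,dm\ge0,\qquad\int_{X\setminus Q}f\,dm\le2\eta.
\]
\end{prop}

Since $G$ is amenable, its orbit relation is amenable with respect to each $m\in M(G)$
\cite{ADR}. The Connes-Feldman-Weiss theorem \cite{CFW} therefore gives the following.
\begin{itemize}
\item[(HF)] For each $m\in M(G)$, the orbit relation is, off a null set, the union of an
increasing sequence of Borel subrelations $\Ee_j$ with finite classes.
\end{itemize}
We write $[x]_j$ for the $\Ee_j$-class of $x$. For a finite subset $F$ of an orbit, let
$b_K(F)$ be the number of arrows in $K$ with source in $F$ and range outside $F$.

A set $F$ with $b_K(F)/|F|$ small need not stay almost invariant when it is thickened to a
clopen set, because isotropy arrows at points of $F$ may move nearby points. We correct for
this by spreading the base of the thickening over a box in the isotropy group.

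A \emph{frame} consists of a clopen set $V\subseteq X$ and finite nonempty families
$(T_y)_{y\in F}$ and $(\Theta_p)_{p\in\Pi}$ of compact open bisections with the following
properties. Each $s(\Theta_p)$ contains $V$, each $s(T_y)$ contains
$V_*:=\bigcup_p\Theta_p\cdot V$, and the sets $T_y\cdot V_*$ are pairwise disjoint. The
\emph{tile} over a clopen set $U\subseteq V$ is
\[
T(U)=\bigsqcup_{y\in F}T_y\cdot U_*,\qquad\text{where }U_*=\bigcup_{p\in\Pi}\Theta_p\cdot U.
\]
The frame is \emph{$(K,\delta)$-invariant} if $m(\partial_KT(U))\le\delta\,m(T(U))$ for all
clopen $U\subseteq V$ and all $m\in M(G)$.

\begin{lem}\label{lem:frame}
Let $F$ be a finite subset of an orbit with $b_K(F)<\delta|F|$, and let $x\in F$. There is
a $(K,\delta)$-invariant frame, indexed by $F$, with $x\in V$ and $T_y\Theta_p\cdot x=y$
for all $y$ and $p$.
\end{lem}
\begin{proof}
Identify $G^x_x$ with $\ZZ^l$. Choose an arrow $g_y$ from $x$ to each $y\in F$. Choose
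compact open bisections $T_y\ni g_y$, and $\Theta_p\ni p$ for $p\in\ZZ^l$. Let $K_F$ be the
finite set of $g\in K$ with $s(g)\in F$, and choose a compact open bisection
$B_g\subseteq K$ containing each such $g$. If $g\in K_F$ goes from $y$ to $y'\in F$, put
$p(g)=g_{y'}^{-1}gg_y\in\ZZ^l$. Let $\rho$ be an integer bound for the $\ell^1$-norms of
the $p(g)$. Fix $L\in\NN$ with
\begin{equation}\label{eq:L}
b_K(F)+|K_F|\frac{\rho}{2L+1}\le\delta|F|,
\end{equation}
and let $\Pi=\{-L,\dots,L\}^l$.

Two open bisections that contain the same arrow agree near it. So if $V$ is a small enough
clopen neighbourhood of $x$, then we have a frame, and moreover:
\begin{itemize}
\item $\Theta_q\Theta_p$ and $\Theta_{p+q}$ are defined and agree over $V$ whenever
$\|p\|_\infty,\|q\|_\infty\le3L+\rho+1$, and $\Theta_0$ consists of units over $V$;
\item $B_gT_y$ and $T_{y'}\Theta_{p(g)}$ are defined and agree over $V_*$ whenever
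$g\in K_F$ goes from $y$ to $y'\in F$;
\item each arrow of $K$ with source in $T_y\cdot V_*$ lies in some $B_g$ with $s(g)=y$.
\end{itemize}

Fix a clopen $U\subseteq V$ and $m\in M(G)$. For a set $S$ of indices write
$U_S=\bigcup_{p\in S}\Theta_p\cdot U$, so that $U_*=U_\Pi$. Let $e$ be a standard basis
vector or its negative, and put $N=U_{\Pi+e}\setminus U_\Pi$. Then $N\subseteq U_S$ for the
face $S=(\Pi+e)\setminus\Pi$. For $1\le j\le2L+1$, the set $\Theta_{-je}\cdot N$ lies in
$U_{S-je}\subseteq U_\Pi$ and is disjoint from $U_{\Pi-je}$. If $j<j'\le2L+1$, then
$S-j'e\subseteq\Pi-je$. So these $2L+1$ translates of $N$ are pairwise disjoint, and
$m(N)\le m(U_*)/(2L+1)$. Adding at most $\rho$ such steps gives
\[
m\big((\Theta_{p(g)}\cdot U_*)\setminus U_*\big)\le\frac{\rho}{2L+1}\,m(U_*).
\]

The set $\partial_KT(U)$ is covered by the sets $B_gT_{s(g)}\cdot U_*$ for $g\in K_F$ with
$r(g)\notin F$, together with the sets
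$T_{r(g)}\cdot\big((\Theta_{p(g)}\cdot U_*)\setminus U_*\big)$ for $g\in K_F$ with
$r(g)\in F$. By \eqref{eq:L}, its measure is at most $\delta|F|m(U_*)=\delta\,m(T(U))$.
\end{proof}

We build $Q$ by adding tiles greedily, in the spirit of Ornstein and Weiss \cite{OW}. The
tiles may overlap, but each is added only if it increases the integral of $f$ for every
invariant measure at once.

\begin{proof}[Proof of Proposition~\ref{prp:selection}]
Put $\delta=\eta^2$. There are only countably many compact open subsets of $G$. So we can
list the $(K,\delta)$-invariant frames in a sequence in which each occurs infinitely often.
Put $Q_0=\emptyset$. Given $Q_j$, let $f_j=f1_{X\setminus Q_j}$. Using the $j$th frame,
define the clopen sets
\[
U_j=\Big\{v\in V:\sum_{y\in F}f_j(T_y\Theta_p\cdot v)>\eta|F|\text{ for all }p\in\Pi\Big\},
\qquad Q_{j+1}=Q_j\cup T(U_j).
\]
We have $\sum_yf_j(T_y\cdot v)>\eta|F|$ at every point $v$ of $(U_j)_*$. So for all
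$m\in M(G)$,
\[
\int_{Q_{j+1}}f\,dm-\int_{Q_j}f\,dm=\int_{T(U_j)}f_j\,dm\ge\eta\,m(T(U_j)).
\]
Hence $\int_{Q_j}f\,dm$ is nonnegative and nondecreasing in $j$, and
$\sum_jm(T(U_j))\le1/\eta$. It follows that
\[
m(\partial_KQ_j)\le\sum_{i<j}m(\partial_KT(U_i))\le\delta/\eta=\eta.
\]

Let $f_\infty=f1_{X\setminus\bigcup_jQ_j}$. We claim that
$\sum_{y\in F}f_\infty(y)\le\eta|F|$ for every finite subset $F$ of an orbit with
$b_K(F)<\delta|F|$. Suppose not. For large $j$ we have $f_j=f_\infty$ on $F$. For some such
$j$, the $j$th frame is the one that Lemma~\ref{lem:frame} gives for $F$ and a point
$x\in F$. Then $x\in U_j$, so $F\subseteq Q_{j+1}$ and $f_\infty$ vanishes on $F$. This is
a contradiction.

Fix $m\in M(G)$ and take $\Ee_j$ as in (HF). By invariance of $m$, averaging a function
over $\Ee_j$-classes does not change its integral. Thus
\[
\int\frac{b_K([x]_j)}{|[x]_j|}\,dm(x)
=\int\big|\{g\in K:s(g)=x,\ r(g)\notin[x]_j\}\big|\,dm(x)\longrightarrow0.
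\]
So the claim applies to $[x]_j$ for all $x$ outside a set whose measure tends to zero.
Averaging $f_\infty$ over classes now gives $\int f_\infty\,dm\le\eta$.

The open sets $\{m:\int f_j\,dm<2\eta\}$ therefore increase to $M(G)$. By compactness one
of them is all of $M(G)$, and we take $Q$ to be the corresponding $Q_j$.
\end{proof}

\section{$\Zz$-stability}\label{sec:Z}

A $C^*$-algebra is \emph{elementary} if it is isomorphic to the compact operators on some
Hilbert space.

\begin{thm}\label{thm:main}
Let $\Lambda$ be a finitely aligned $k$-graph, let $c$ be a $\TT$-valued $2$-cocycle on
$\Lambda$, and suppose that $C^*(\Lambda,c)$ is simple. Then $C^*(\Lambda,c)$ is elementary
or $\Zz$-stable, and it has nuclear dimension at most one. It is stably finite if
$\partial\Lambda$ carries a nonzero invariant Radon measure, and is purely infinite
otherwise.
\end{thm}

Since $C^*(\Lambda,c)$ satisfies the UCT \cite[Corollary~5.2]{SWW}, in the nonelementary
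case it is stably isomorphic to a unital algebra in the class classified by $K$-theory and
traces (see \cite{CGSTW}). Which side of the dichotomy occurs does not depend on $c$. For
row-finite graphs with no sources, invariant Radon measures correspond to graph traces by
$v\mapsto m(Z(v))$. We deduce Theorem~\ref{thm:main} from the following.

\begin{thm}\label{thm:groupoid}
Let $G$ be admissible, let $\Sigma$ be a twist over $G$, and suppose that
$A=C^*_r(G;\Sigma)$ is simple. Then $A$ is elementary or $\Zz$-stable. It is stably finite
if $X$ carries a nonzero invariant Radon measure, and is purely infinite otherwise.
\end{thm}

We will use the criterion of Hirshberg and Orovitz \cite[Theorem~4.1]{HO}. A simple
separable unital nuclear $C^*$-algebra $A\ne\CC$ is $\Zz$-stable if the following holds.
\begin{itemize}
\item[(HO)] For all finite $\Vv\subseteq A$, $\varepsilon>0$, $n\ge1$ and nonzero
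$a\in A_+$, there is a completely positive contractive order-zero map $\phi:M_n\to A$ such
that $1-\phi(1)\precsim a$, and $\|[\phi(b),v]\|<\varepsilon$ for all $v\in\Vv$ and all
contractions $b\in M_n$.
\end{itemize}
It suffices to check (HO) for finite sets of monomials.

For the next three results, $G$ is minimal and admissible, and $X$ is compact and infinite.
We fix a finite set $\Vv$ of monomials, $\varepsilon>0$ and $n\ge1$. Two monomials $v,w$
are \emph{close at $x$} if $v_x=zw_x$ for some $z\in\TT$ with $|z-1|<\varepsilon$. This
includes the case $v_x=w_x=0$, and it is an open condition on $x$. If it holds throughout a
clopen set $U$, then $\|(v-w)1_U\|\le\varepsilon$.

\begin{dfn}
Let $e=(e_{ij})_{i,j=1}^n$ be a system of matrix units consisting of monomials. A point $x$
is \emph{good} for $e$ if $\sum_ie_{ii}(x)=1$, and $e_{ij}v$ and $ve_{ij}$ are close at $x$
for all $i,j$ and all $v\in\Vv$. A \emph{division} is a pair $(e,Y)$ in which $Y\subseteq X$
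is clopen and every point of $X\setminus Y$ is good for $e$.
\end{dfn}

\begin{lem}\label{lem:one}
For each $m\in M(G)$ and $\eta>0$, there is a division $(e,Y)$ with $m(Y)<2\eta$.
\end{lem}
\begin{proof}
By (HF), there is a Borel subrelation $\Ee$ of the orbit relation with finite classes such
that $m(Y_0)<\eta$, where
\[
Y_0=\{y:v_y\ne0\text{ and }(v\cdot y,y)\notin\Ee\text{ for some }v\in\Vv\}.
\]
Fix one monomial on each compact open bisection, and take all the monomials $t_a$ and $w_i$
below from this countable family. Partition a Borel transversal of $\Ee$ into countably
many Borel sets $X_\iota$, each equipped with monomials $t_1,\dots,t_N$, so that:
\begin{itemize}
\item for $x\in X_\iota$, the points $t_a\cdot x$ list the $\Ee$-class of $x$ without
repetition;
\item for all $a,b$ and all $v\in\Vv$, the following do not depend on $x\in X_\iota$:
whether $(vt_a)_x=0$, whether $vt_a\cdot x=t_b\cdot x$, and, when the latter holds, the
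degree of $(t_b^*vt_a)_x$.
\end{itemize}
Let $\mathcal U_\iota$ be the finite set of monomials $u=t_b^*vt_a$ that fix the points of
$X_\iota$. Each of these determines a Borel cocycle $\chi^u:G|_{X_\iota}\to\TT$ as
in~\eqref{eq:chi}.

A \emph{column} is a Borel set $C\subseteq X_\iota$ together with monomials
$w_1,\dots,w_n$ whose sources contain $C$, subject to two conditions. First, the
\emph{levels} $w_i\cdot C$ are pairwise disjoint subsets of $X_\iota$. Second, for $x\in C$
the arrows $g_i$ underlying the $(w_i)_x$ satisfy
\begin{equation}\label{eq:column}
|\chi^u(g_i)-\chi^u(g_j)|<\varepsilon\quad\text{for all $i,j$ and all }u\in\mathcal U_\iota.
\end{equation}
Every nonnull Borel set $X'\subseteq X_\iota$ contains the levels of a nonnull column.
Indeed, orbits are infinite and $m$ is finite and invariant, so the orbit of almost every
$x\in X'$ meets $X'$ in an infinite set. By compactness of $\TT^{\mathcal U_\iota}$, there
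are then arrows $g_1,\dots,g_n$ from $x$ to distinct points of $X'$ that
satisfy~\eqref{eq:column}. There are only countably many choices of monomials $w_i$ through
these arrows, and of a clopen neighbourhood of $x$ whose images under the $w_i$ are
disjoint. So one choice works for a nonnull set of $x$.

By exhaustion, each $X_\iota$ is, up to a null set, the disjoint union of the levels of
countably many columns. The sets $t_aw_i\cdot C$, taken over all $\iota$, all columns and
all $a,i$, are then pairwise disjoint with conull union. Keep finitely many columns and
shrink each $C$ to a compact set, so that the union $Z$ of these sets has $m(Z)>1-\eta$.
Choose clopen sets $V_C\supseteq C$, contained in the sources of the $t_aw_i$, for which
the sets $t_aw_i\cdot V_C$ are still pairwise disjoint. Then
\[
e_{ij}=\sum_C\sum_at_aw_i1_{V_C}w_j^*t_a^*
\]
defines a system of monomial matrix units.

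We show that every $y\in Z\setminus Y_0$ is good. Write $y=t_a\cdot x_l$, where
$x_i:=w_i\cdot x$ for some $x\in C$, and let $v\in\Vv$. If $v_y=0$, then $v$ vanishes at
every $t_a\cdot x_i$, so $(e_{ij}v)_y=(ve_{ij})_y=0$. Otherwise $v\cdot y=t_b\cdot x_l$ for
some $b$, and $u=t_b^*vt_a\in\mathcal U_\iota$. If $l\ne j$, then again both products
vanish at $y$. If $l=j$, put $\gamma=(w_i)_x(w_j)_x^{-1}$. Then
\[
(ve_{ij})_y=(t_b)_{x_i}\,u_{x_i}\gamma\,(t_a)_{x_j}^{-1}\quad\text{and}\quad
(e_{ij}v)_y=(t_b)_{x_i}\,\gamma u_{x_j}\,(t_a)_{x_j}^{-1}.
\]
These differ by the factor $\chi^u(g_ig_j^{-1})$, which is within $\varepsilon$ of $1$
by~\eqref{eq:column}.

So the good points form an open set of measure greater than $1-2\eta$. Take $X\setminus Y$
to be a clopen subset of it of measure greater than $1-2\eta$.
\end{proof}

\begin{lem}\label{lem:glue}
Let $(e,Y)$ and $(e',Y')$ be divisions and let $\delta>0$. There is a division $(e'',Y'')$
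with $m(Y'')\le\min\{m(Y),m(Y')\}+\delta$ for all $m\in M(G)$.
\end{lem}
\begin{proof}
Let $K=K^{-1}$ be a compact open set that contains $X$ and the supports of the $e_{ij}$,
the $e'_{ij}$ and the elements of $\Vv$. Suppose that $K$ is a union of $N$ compact open
bisections. Apply Proposition~\ref{prp:selection} to $f=1_Y-1_{Y'}$ with
$\eta=\delta/(N^2+2)$ to obtain $Q$.

Let $Q'$ be the set of $x\in Q$ such that $e'_{ij}\cdot x\in Q$ whenever this point is
defined. Let $Q''$ be the set of $x\notin Q$ such that $e_{ij}\cdot x\notin Q$ whenever this
point is defined. Then $1_{Q'}$ commutes with $e'$, and $1_{Q''}$ commutes with $e$. So the
elements $e''_{ij}=e'_{ij}1_{Q'}+e_{ij}1_{Q''}$ are monomial matrix units.

If $K^2\cdot x\subseteq Q$, then $K\cdot x\subseteq Q'$, so $x$ is good for $e''$ exactly
when it is good for $e'$. Likewise, if $K^2\cdot x$ is disjoint from $Q$, then $x$ is good
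for $e''$ exactly when it is good for $e$. Every other point lies in
$K^2\cdot\partial_KQ$, which has measure at most $N^2\eta$. So we can take
\[
Y''=(Y'\cap Q)\cup(Y\setminus Q)\cup K^2\cdot\partial_KQ.
\]
The required estimate holds because
\[
m(Y'\cap Q)+m(Y\setminus Q)=m(Y)-\int_Qf\,dm=m(Y')+\int_{X\setminus Q}f\,dm.\qedhere
\]
\end{proof}

\begin{prop}\label{prp:division}
Suppose that $M(G)\neq\emptyset$, and let $\eta>0$. There is a division $(e,Y)$ with
$m(Y)<\eta$ for all $m\in M(G)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:one} and compactness of $M(G)$, there are divisions $(e^{(i)},Y_i)$,
$1\le i\le l$, with $\min_im(Y_i)<\eta/2$ for all $m$. Combine them one at a time using
Lemma~\ref{lem:glue} with $\delta=\eta/(2l)$.
\end{proof}

The last step is a tapering argument of the kind used in \cite{Kerr}.

\begin{proof}[Proof of Theorem~\ref{thm:groupoid}]
As in the proof of Theorem~\ref{thm:simple}, $G$ is minimal. If $U\subseteq X$ is nonempty,
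compact and open, then $1_UA1_U$ is the twisted algebra of $G|_U$, and is stably isomorphic
to $A$. The properties in the theorem are preserved by stable isomorphism (for
$\Zz$-stability see \cite[Corollary~3.2]{TW07}). Also, restriction is a bijection from
invariant Radon measures on $X$ to finite invariant measures on $U$. So we may assume that
$X$ is compact, and that it is a single point if it has an isolated point. If $m\in M(G)$,
then $m\circ\Phi$ is a tracial state on the simple unital algebra $A$, and so $A$ is stably
finite.

If $X$ is a point, then $A$ is $\CC$ or a simple noncommutative torus. In the latter case
it is approximately divisible \cite[Theorem~1.5]{BKR}, and hence $\Zz$-stable
\cite[Theorem~2.3]{TW08}.

Now suppose that $X$ has no isolated points, and fix a nonzero $a\in A_+$.
Proposition~\ref{prp:simple} gives a nonempty clopen $W$ with $1_W\precsim a$. If
$M(G)=\emptyset$, then Proposition~\ref{prp:comparison} gives $1\precsim1_W\precsim a$. So
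$A$ is purely infinite. By Kirchberg's absorption theorem \cite{KiP} it absorbs
$\mathcal O_\infty$, and hence $\Zz$.

Finally suppose that $M(G)\ne\emptyset$. We verify (HO). Fix a finite set $\Vv$ of
monomials, $\varepsilon>0$ and $n\geq1$, and choose an integer $L>1/\varepsilon$. Let
$K=K^{-1}$ be a union of $N$ compact open bisections that contains $X$ and the supports of
the elements of $\Vv$. By minimality, $\inf_mm(W)>0$. So Proposition~\ref{prp:division}
gives a division $(e,Y)$ with $n(nN)^Lm(Y)<m(W)$ for all $m\in M(G)$.

For clopen $S\subseteq X$, put $S^e=S\cup\bigcup_{i,j}e_{ij}\cdot S$. Then $1_{S^e}$
commutes with $e$, and $m(S^e)\le n\,m(S)$. Define
\[
Y_0=Y^e,\qquad Y_{j+1}=(K\cdot Y_j)^e,\qquad h=\frac1L\sum_{j=0}^{L-1}1_{X\setminus Y_j}.
\]
The function $h$ commutes with $e$, vanishes on $Y$ and equals $1$ off $Y_L$. For $g\in K$
we have $|h(r(g))-h(s(g))|\le1/L$, so $\|[h,v]\|\le1/L$ for $v\in\Vv$. Let $\phi:M_n\to A$
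be the completely positive contractive order-zero map that sends the standard matrix units
to the elements $e_{ij}h$. For $v\in\Vv$,
\[
\|[e_{ij}h,v]\|\le\|e_{ij}[h,v]\|+\|[e_{ij},v]h\|<2\varepsilon.
\]
So $\|[\phi(b),v]\|<2n^2\varepsilon$ for contractions $b$. Moreover
$1-\phi(1)=1-h\le1_{Y_L}$, and $m(Y_L)\le n(nN)^Lm(Y)<m(W)$ for all $m\in M(G)$.
Proposition~\ref{prp:comparison} therefore gives $1-\phi(1)\precsim1_W\precsim a$. As
$\varepsilon$ was arbitrary, (HO) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Proposition~\ref{prp:model} with Theorem~\ref{thm:groupoid}. Elementary algebras
have nuclear dimension zero, and simple separable nuclear $\Zz$-stable algebras have
nuclear dimension at most one \cite{CETWW,CE}.
\end{proof}

\begin{rmk}\label{rmk:example}
Aperiodicity does not make the isotropy negligible. For $n\in\NN$, let $\pi_n$ be an
$(n+2)$-cycle acting on a set $J_n$ with $(n+2)^3$ elements. Consider the $2$-graph with
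vertices $v_n$, edges $a_{n,j}\in v_n\Lambda^{(1,0)}v_{n+1}$ for $j\in J_n$, loops
$b_n\in v_n\Lambda^{(0,1)}v_n$, and factorisation rules
$b_na_{n,j}=a_{n,\pi_n(j)}b_{n+1}$. It is cofinal, and $Z(v_0)$ can be identified with
$\prod_nJ_n$. The isotropy group at $x$ consists of those $(0,q)$ for which
$\pi_n^q(x_n)=x_n$ for all large $n$. It is trivial on a dense set, so the graph is
aperiodic. But the product of the uniform measures is invariant, and by the Borel-Cantelli
lemma almost every point has isotropy $\ZZ$. So $G_\Lambda|_{Z(v_0)}$ is not almost finite
in the sense of \cite{Matui}.
\end{rmk}

\end{document}
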